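\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\mi}{\mathfrak{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
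\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}

\newcounter{parno}
\renewcommand{\theparno}{\thesection.\arabic{parno}}
\newcommand{\parn}{\refstepcounter{parno}\medskip\noindent\textbf{\theparno.}\ }

\title[Fixed point schemes of affine Schubert varieties]{Fixed point schemes of affine Schubert varieties,\\ quantum Grassmannians and graded nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M15, 17B08. Secondary 13F50, 17B70}

\begin{document}

\begin{abstract}
The extended torus of the loop group of $\GL_n$ acts on every affine Schubert variety. We classify, in arbitrary characteristic, the subgroup schemes of this torus whose fixed point schemes on all of these varieties are reduced. As an application we show that every nilpotent orbit closure in $\gl_n$ has reduced intersection with the degree one part of every inner grading, and that this property singles out type {\sf A} among the complex simple Lie algebras. The proofs rest on a family of radical ideals in the coordinate ring of the quantum Grassmannian.
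\end{abstract}

\maketitle

\section{Introduction}

\parn Let $k$ be an algebraically closed field and let $T\subseteq \GL_n$ be the diagonal torus. The {\it extended torus} $\widehat T=T\times\Gm$ acts on the affine Grassmannian $\Gr$ of $\GL_n$, and on each partial affine flag variety, with the second factor rescaling the loop parameter. It preserves the {\it Schubert varieties}, by which we mean the reduced closures of Iwahori orbits. Among these are the spherical Schubert varieties $\Gr^{\le\lambda}$, indexed by dominant coweights $\lambda$. Every closed subgroup scheme $S\subseteq \widehat T$ therefore has a {\it fixed point scheme} $X^S$ on every Schubert variety $X$. When $X$ is smooth so is $X^S$, but at singular points of $X$ the structure sheaf of $X^S$ may acquire nilpotent elements.

These fixed points appear in several parts of representation theory. Zhu showed that the length of $(\Gr^{\le\lambda})^T$ is the dimension of a level one Demazure module \cite{Zh09}, so that this scheme is usually far from reduced. The fixed points of roots of unity in $\Gm$ are the starting point for the proof of the linkage principle given by Riche and Williamson \cite{RW22}, who identified the fixed locus in $\Gr$ with a disjoint union of partial affine flag varieties. L\"owit studied the fixed points of elements $(x,\zeta)\in\widehat T$ on $\Gr^{\le\lambda}$ in connection with equivariant $K$-theory, and for generic $\zeta$ he described the underlying reduced scheme as a union of classical Schubert varieties \cite[Theorem~4.20]{Lo26}.

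\parn One is thus led to ask for which $S$ the fixed point schemes are reduced. Our main result answers this question.

\begin{Theorem}
\label{T:main}
For a closed subgroup scheme $S\subseteq \widehat T$ the following are equivalent:
\begin{enumerate}
\item $X^S$ is reduced for every Schubert variety $X$ in every partial affine flag variety of $\GL_n$;
\item $(\Gr^{\le\lambda})^S$ is reduced for every $\lambda$;
\item either $S$ surjects onto $\Gm$, or $S\cap T$ is a subgroup scheme of the scalar matrices.
\end{enumerate}
\end{Theorem}

\noindent No assumption is made on the characteristic, and $S$ need not be smooth. For a single element $(x,\zeta)$, condition (3) says that either $\zeta$ is not a root of unity, or $\zeta$ has order $m$ and $x^m$ is scalar. When (3) fails we exhibit a $\lambda$ for which $(\Gr^{\le\lambda})^S$ is not reduced, although we do not list all such $\lambda$.

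\parn Theorem~\ref{T:main} has a consequence which makes no reference to loop groups. Fix $m\ge 0$ and a grading $k^n=\bigoplus_{a\in\Z/m\Z}V_a$. The degree one part of the induced grading on $\gl_n$ is
\[
\g_1=\bigoplus_{a\in\Z/m\Z}\Hom(V_a,V_{a+1}),
\]
the representation space of a cyclic quiver or, for $m=0$, of an equioriented quiver of type {\sf A}. For a partition $\lambda=(\lambda_1\ge\cdots\ge\lambda_n\ge 0)$ of $n$ we write $\cO_\lambda\subseteq\gl_n$ for the nilpotent orbit with Jordan type $\lambda$.

\begin{Theorem}
\label{T:orbits}
The scheme-theoretic intersection $\overline{\cO}_\lambda\cap\g_1$ is reduced. Its ideal in $k[\g_1]$ is generated by the coefficients of $t^a$ in the $j\times j$ minors of $t-x$, where $x$ is the generic element of $\g_1$, $1\le j\le n$ and $a<\lambda_{n-j+1}+\cdots+\lambda_n$.
\end{Theorem}

These intersections are usually reducible and need not be equidimensional. Let us recall the earlier results closest to Theorem~\ref{T:orbits}. For $m=1$ and characteristic zero the equations are those of Weyman \cite{We89}. For $m=2$ the space $\g_1$ is the isotropy module of the symmetric pair $(\gl_{p+q},\gl_p\oplus\gl_q)$. Here the regular orbit is covered by the work of Kostant and Rallis \cite{KR71}, whilst matrices of square zero lead to the circular complexes studied by Strickland \cite{St82}. Hu has recently computed the intersection of $\overline\cO_\lambda\cap\g_1$ with a transverse slice for degenerations of codimension four, with a view to Harish-Chandra modules, and the schemes listed in \cite[Proposition~1.5]{Hu26} are all reduced. Corollary~\ref{C:slices} explains this in every codimension. For $m=0$ the ideals of the individual components were found by Lakshmibai and Magyar \cite{LM98}.

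\parn The restriction to type {\sf A} cannot be removed.

\begin{Theorem}
\label{T:types}
Let $\g$ be a complex simple Lie algebra. Then $\overline\cO\cap\g_1$ is reduced for every nilpotent orbit $\cO$, and every grading defined by an inner automorphism of finite order, if and only if $\g$ has type {\sf A}.
\end{Theorem}

\parn We now indicate how Theorem~\ref{T:main} is proved. A Schubert variety is cut out, as a set, by rank conditions on pairs of lattices. We give each rank condition a scheme structure by bounding the poles of the minors of a transition matrix, using minors of all sizes at once. These are equations of the kind proposed by Finkelberg and Mirkovi\'c \cite{FM99}. Their reducedness for $\operatorname{SL}_n$ in characteristic zero is a theorem of Kamnitzer, Muthiah, Weekes and Yacobi \cite{KMWY18}, and it fails outside types {\sf A} and {\sf C} \cite{BHY26}. Our argument is independent of \cite{KMWY18, We89}. As in \cite{Go01, MWY21}, Frobenius splitting allows us to treat the conditions one at a time.

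On the fixed locus a single rank condition becomes a system of pole bounds with fractional weights. The minors of an $n\times n$ matrix are the Pl\"ucker coordinates of its graph, and so these bounds may be viewed as linear equations on a quantum Grassmannian. Sottile and Sturmfels \cite{SS01} showed that the coordinate ring of the latter has a straightening law and degenerates to a toric ring. Once the columns are ordered by weight, our equations consist of a lower set in the underlying poset together with coefficients of two complementary Pl\"ucker coordinates. The lower set is handled by the usual theory of straightening laws. The key observation is that the remaining equations correspond to paths on a cylinder, no two of which share an edge.

\parn The paper is arranged as follows. In Section~\ref{s:radical} we construct radical ideals on the quantum Grassmannian, and in Section~\ref{s:minors} we translate this into statements about minors. Section~\ref{s:fixed} describes the fixed loci in terms of graded lattices and concludes with the proof of Theorem~\ref{T:main}. Theorems~\ref{T:orbits} and~\ref{T:types} are deduced in Section~\ref{s:orbits}.

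\subsection*{Notation and conventions}
Intersections, preimages and fixed points are always scheme-theoretic, and $R$ denotes an arbitrary commutative $k$-algebra. If $f$ is a Laurent series over $R$ and $y\in\R$, then $\ord f\ge y$ means that all coefficients of $f$ in degrees less than $y$ vanish. For $u\in\R^n$ and $I\subseteq\{1,\dots,n\}$ we put $u(I)=\sum_{i\in I}u_i$ and $|u|=u_1+\cdots+u_n$. The minor with rows $I$ and columns $J$ is denoted $\Delta_{I,J}$, where it is understood that $|I|=|J|$, and the empty minor equals $1$. For $\mu\in\Z^n$ we write $t^\mu$ for the diagonal matrix with entries $t^{\mu_i}$. A subset $\Omega$ of a poset is a {\it lower set} if $\beta\le\gamma\in\Omega$ implies $\beta\in\Omega$.

\section{Radical ideals on the quantum Grassmannian}
\label{s:radical}

\subsection{The straightening law}
Consider the $n\times 2n$ matrix whose entries are power series $\sum_{l\ge0}x_{i,j}^{(l)}s^l$ with indeterminate coefficients. For each $n$-element subset $C\subseteq\{1,\dots,2n\}$ let
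\[
p_C=\sum_{a\ge 0}p_{(C,a)}s^a
\]
be the maximal minor with columns $C$. Write $\cP$ for the set of all pairs $(C,a)$, and $A$ for the subalgebra of $k[x_{i,j}^{(l)}]$ generated by $\{p_\gamma\mid\gamma\in\cP\}$. Placing $p_{(C,a)}$ in bidegree $(1,a)$ makes $A$ a bigraded algebra with finite dimensional components.

Given $\gamma=(C,a)$, list $C=\{c_1<\cdots<c_n\}$, extend this list by $c_{i+n}=c_i+2n$, and put $\gamma_i:=c_{i+a}$ for $i\in\Z$. In this way $\cP$ is identified with the set of strictly increasing integer sequences $(\gamma_i)_{i\in\Z}$ such that $\gamma_{i+n}=\gamma_i+2n$ and $\gamma_1\ge1$. It is a distributive lattice under the componentwise order. A product $p_{\gamma^1}\cdots p_{\gamma^e}$ with $\gamma^1\le\cdots\le\gamma^e$ is called a {\it standard monomial}.

Order the variables $x_{i,j}^{(l)}$ lexicographically by $(l,i,j)$, and let $\ini(x)$ denote the initial monomial of a non-zero polynomial $x$ for the degree reverse lexicographic order.

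\begin{Theorem}[{\cite[Theorem~2, Proposition~4, Corollary~5]{SS01}}]
\label{T:SS}
\leavevmode
\begin{enumerate}
\item The standard monomials form a basis of $A$.
\item If $\gamma,\gamma'$ are incomparable then $p_\gamma p_{\gamma'}$ is a linear combination of products $p_\alpha p_\beta$ with $\alpha\le\gamma\wedge\gamma'$ and $\beta\ge\gamma\vee\gamma'$. These relations form a Gr\"obner basis with initial terms $p_\gamma p_{\gamma'}$.
\item We have $\ini(p_\gamma p_{\gamma'})=\ini(p_{\gamma\wedge\gamma'}p_{\gamma\vee\gamma'})$, and distinct standard monomials have distinct initial monomials.
\end{enumerate}
\end{Theorem}

\noindent In \cite{SS01} the entries of the matrix are polynomials of a fixed degree $q$. This makes no difference in bidegrees $(e,a)$ with $a\le q$, and so the theorem follows by letting $q$ grow.

Let $D\subseteq\cP$ be a lower set. If a monomial in the $p_\gamma$ has a factor indexed by $D$, then so does every term obtained from it by applying a relation from (2). Hence, as in \cite[Proposition~5.1]{BV88},
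\begin{equation}
\label{e:lowerset}
(p_\gamma\mid\gamma\in D)\ \text{ is spanned by the standard monomials with }\gamma^1\in D.
\end{equation}
We regard an $R$-point of $\Spec A$ as a family $(p_C)$ of elements of $R[[s]]$.

\begin{Lemma}
\label{L:shift}
Let $(p_C)$ be a family of elements of $R[[s]]$. If $(sp_C)$ is an $R$-point of $\Spec A$ then so is $(p_C)$.
\end{Lemma}
\begin{proof}
Multiplying the first row of the generic matrix by $s$ defines an endomorphism of $A$ with $p_{(C,0)}\mapsto0$ and $p_{(C,a+1)}\mapsto p_{(C,a)}$. The pairs $(C,0)$ form a lower set $D$, and $(C,a+1)\mapsto(C,a)$ is an isomorphism of posets $\cP\setminus D\to\cP$. By Theorem~\ref{T:SS}(1) and \eqref{e:lowerset}, the induced map $A/(p_\gamma\mid\gamma\in D)\to A$ takes a basis to a basis. The point $(sp_C)$ is a homomorphism from this quotient to $R$, and the corresponding homomorphism $A\to R$ is $(p_C)$.
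\end{proof}

\subsection{Paths on a cylinder}
Theorem~\ref{T:SS}(3) says that the initial algebra of $A$ is the Hibi ring of $\cP$ \cite{Hi87}. We need a description of it in which divisibility is visible.

For $\gamma\in\cP$ let $v_\gamma:\Z^2\to\Z$ be the indicator function of $\{(i,\gamma_i)\mid i\in\Z\}$, and let $\Gamma$ be the additive monoid generated by these functions. If $f:\Z^2\to\Z$ has finitely supported rows $f(i,\cdot)$ then we set
\[
f^*(i,b):=\sum_{b'<b}f(i,b')-\sum_{b'\le b}f(i+1,b').
\]
The map $f\mapsto f^*$ is additive and $v_\gamma^*$ is the indicator function of $\{(i,b)\mid\gamma_i<b<\gamma_{i+1}\}$. For $f\in\Gamma$ we define $\supp f\subseteq\Z^2\sqcup\Z^2$ to be the disjoint union of the supports of $f$ and $f^*$. Both functions are non-negative, and so
\begin{equation}
\label{e:supp}
\supp(f+f')=\supp f\cup\supp f'\qquad\text{for } f,f'\in\Gamma.
\end{equation}
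One may picture $\gamma$ as a closed path on the cylinder $\Z^2/\Z(n,2n)$, with $v_\gamma$ and $v_\gamma^*$ recording its two kinds of edges.

\begin{Lemma}
\label{L:monoid}
Suppose that $f:\Z^2\to\Z_{\ge0}$ is invariant under translation by $(n,2n)$, that all rows of $f$ have the same finite sum $e$, and that $f(1,b)=0$ for $b\le0$. Then $f\in\Gamma$ if and only if $f^*\ge0$. In this case $f=v_{\gamma^1}+\cdots+v_{\gamma^e}$ for a unique chain $\gamma^1\le\cdots\le\gamma^e$ in $\cP$.
\end{Lemma}
\begin{proof}
We have already seen that $f^*\ge 0$ on $\Gamma$. Conversely, regard the $i$th row of $f$ as a multiset and list it as $\gamma_i^1\le\cdots\le\gamma_i^e$. This is the only candidate for the chain. The inequality $f^*(i,\gamma_{i+1}^l)\ge0$ shows that at least $l$ members of the $i$th row are smaller than $\gamma_{i+1}^l$, so $\gamma_i^l<\gamma_{i+1}^l$. The other hypotheses on $f$ now give $\gamma^l\in\cP$.
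\end{proof}

For $0\ne f\in\Gamma$ we write $\low(f):=\gamma^1$. We also write $\gamma\mid f$ to mean $f-v_\gamma\in\Gamma$. Since $v_\gamma$ and $v_\gamma^*$ take values in $\{0,1\}$, Lemma~\ref{L:monoid} gives
\begin{equation}
\label{e:divides}
\gamma\mid f\iff\supp v_\gamma\subseteq\supp f.
\end{equation}

The monoid $\Gamma$ and the monoid generated by the $\ini(p_\gamma)$ both satisfy the relations which replace $\gamma,\gamma'$ by $\gamma\wedge\gamma',\gamma\vee\gamma'$. These relations bring every word to a chain, and in both monoids distinct chains give distinct elements. We may therefore identify the two via $\ini(p_\gamma)=v_\gamma$. By Theorem~\ref{T:SS}, the initial monomial of a non-zero $x\in A$ is that of one of the standard monomials occurring in $x$. Thus we obtain a map $\ini:A\setminus\{0\}\to\Gamma$ satisfying $\ini(xy)=\ini(x)+\ini(y)$.

\subsection{Lower sets and complementary minors}
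The following is the main result of this section.

\begin{Theorem}
\label{T:radical}
Let $\Omega\subseteq\cP$ be a lower set, let $C_0$ and $C_1$ be complementary $n$-element subsets of $\{1,\dots,2n\}$, and let $\Xi$ be a finite subset of $\{(C_0,a),(C_1,a)\mid a\ge0\}$. Then $\mi:=(p_\gamma\mid\gamma\in\Omega\cup\Xi)$ is a radical ideal of $A$.
\end{Theorem}
\begin{proof}
All ideals in this proof are bihomogeneous, and all elements may be taken bihomogeneous. As the bihomogeneous components of $A$ are finite dimensional, the process of cancelling initial terms always terminates. For an ideal $\af$ we write $\ini(\af)\subseteq\Gamma$ for the set of initial monomials of its non-zero elements.

{\it Step (i): the sets $\supp v_\xi$ with $\xi\in\Xi$ are pairwise disjoint.} Let $\xi=(C,a)$ and $b\in\Z$. Then $\supp v_\xi$ has exactly one point of the form $(i,b)$. This point lies in the first copy of $\Z^2$ if $b$ is congruent modulo $2n$ to an element of $C$, and in the second copy otherwise. This separates the pairs $(C_0,a)$ from the pairs $(C_1,a')$. For fixed $C$ the integer $i$ is determined by $c_{i+a}\le b<c_{i+a+1}$, and so different values of $a$ give different values of $i$.

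{\it Step (ii): adjoining the elements of $\Xi$ one at a time.} Fix $\beta\in\cP$ and consider the lower set $D=\{\gamma\mid\gamma\not\ge\beta\}$. Let $\xi_1,\dots,\xi_q$ be the elements of $\Xi\setminus D$, and put
\[
\af_0=(p_\gamma\mid\gamma\in D),\qquad \af_j=\af_{j-1}+(p_{\xi_j}).
\]
We claim that
\begin{equation}
\label{e:initial}
\ini(\af_j)=\{0\neq f\in\Gamma\mid\ \low(f)\in D\ \text{ or }\ \xi_i\mid f\text{ for some }i\le j\}.
\end{equation}
For $j=0$ this follows from \eqref{e:lowerset}, and for all $j$ the right hand side is contained in the left. Let $j>0$ and $0\ne x=y+p_{\xi_j}z$ with $y\in\af_{j-1}$. After subtracting an element of $\af_{j-1}$ from $z$, and adjusting $y$, we may assume that $z=0$ or $\ini(z)\notin\ini(\af_{j-1})$. The first case is covered by induction.

In the second case $\ini(z)$ is a sum of elements $v_\gamma$ with $\gamma\ge\beta$, and $\xi_j\geq\beta$, so $f:=\ini(z)+v_{\xi_j}$ satisfies $\low(f)\ge\beta$. If $\xi_i\mid f$ for some $i<j$ then \eqref{e:supp}, \eqref{e:divides} and Step (i) give $\xi_i\mid\ini(z)$, which is false. By induction $f\notin\ini(\af_{j-1})$. Hence the initial terms of $y$ and $p_{\xi_j}z$ cannot cancel, and $\ini(x)$ equals $\ini(y)$ or $f$. This proves \eqref{e:initial}.

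{\it Step (iii): the initial ideal of $\mi$.} We show that
\begin{equation}
\label{e:initiali}
\ini(\mi)=\{f\in\Gamma\mid\ \gamma\mid f\text{ for some }\gamma\in\Omega\cup\Xi\}.
\end{equation}
Again the right hand side is contained in the left, and $0$ belongs to neither. Let $f\ne0$ lie outside the right hand side and apply Step (ii) with $\beta=\low(f)$. Since $\beta\mid f$ we have $\beta\notin\Omega$. As $\Omega$ is a lower set it follows that $\Omega\subseteq D$, and so $\mi\subseteq\af_q$. By \eqref{e:initial} we have $f\notin\ini(\af_q)$, whence $f\notin\ini(\mi)$.

{\it Step (iv): conclusion.} Suppose that $x\ne0$ and $x^e\in\mi$. By \eqref{e:divides} and \eqref{e:initiali}, membership of $\ini(\mi)$ depends only on the support. Since $\ini(x)$ and $\ini(x^e)=e\ini(x)$ have the same support, we can cancel the initial term of $x$ by subtracting an element of $\mi$. The difference lies in $\sqrt{\mi}$, and repeating the argument gives $x\in\mi$.
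\end{proof}

\section{Minors with weighted pole bounds}
\label{s:minors}

\subsection{Matrices of Laurent series}
Fix $u,v\in\R^n$, a real number $r\ge0$ and $d\in\Z$. Let $B(u,v,r,d)$ be the functor whose $R$-points are the matrices $h\in\Mat_n(R((s)))$ such that
\begin{equation}
\label{e:B}
\ord\Delta_{I,J}(h)\ge u(I)+v(J)-r\ \text{ for all } I,J,\qquad\ord\det h\ge d.
\end{equation}
The conditions with $|I|=1$ bound the poles of the entries, and so $B(u,v,r,d)$ is an affine scheme.

We rewrite \eqref{e:B} in terms of the $n\times2n$ matrix $(1\mid h)$. Its maximal minor $p_C(h)$ with columns $C=(\{1,\dots,n\}\setminus I)\cup(n+J)$ is $\pm\Delta_{I,J}(h)$. Putting $w:=(-u,v)\in\R^{2n}$ and $\kappa:=|u|-r$, we have
\begin{equation}
\label{e:weights}
u(I)+v(J)-r=w(C)+\kappa.
\end{equation}
The complementary sets $C_0=\{1,\dots,n\}$ and $C_1=\{n+1,\dots,2n\}$ give $p_{C_0}(h)=1$ and $p_{C_1}(h)=\det h$. Renumbering the columns changes the generators of $A$ only by signs, so we are free to apply Theorem~\ref{T:radical} with any ordering of the columns.

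\begin{Proposition}
\label{P:Laurent}
The scheme $B(u,v,r,d)$ is reduced.
\end{Proposition}
\begin{proof}
Write $B=B(u,v,r,d)$. For $y,z\in\Z^n$ the map $h\mapsto s^yhs^z$ identifies $B$ with $B(u+y,v+z,r,d+|y|+|z|)$, so we may assume that all entries of $w$ lie in $[0,1)$. Choose an integer $N\ge0$ such that $N+w(C)+\kappa\ge0$ for all $C$, and set
\begin{align*}
\Omega&:=\{(C,a)\in\cP\mid a<N+w(C)+\kappa\},\\
\Xi&:=\{(C_0,a)\in\cP\mid a<N\}\cup\{(C_1,a)\in\cP\mid a<N+d\}.
\end{align*}
For this paragraph, number the columns so that $w_1\ge\cdots\ge w_{2n}$. The function $\phi:\Z\to\R$ defined by $\phi(c+2nl)=l-w_c$ for $1\le c\le2n$ is then weakly increasing. For $\gamma=(C,a)$ we have
\[
\phi(\gamma_1)+\cdots+\phi(\gamma_n)=a-w(C).
\]
Indeed this is clear for $a=0$, and increasing $a$ by one replaces $\gamma_1$ with $\gamma_1+2n$. It follows that $\Omega$ is a lower set, and so the ideal $\mi$ of Theorem~\ref{T:radical} is radical.

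Let $Z$ be the open subscheme of $\Spec A/\mi$ on which $p_{(C_0,N)}$ is invertible. It is affine and reduced. We shall construct morphisms $B\to Z\to B$ whose composition is the identity. This embeds $k[B]$ in $k[Z]$ and completes the proof.

Let $h\in B(R)$. For large $e$ the matrix $s^e(1\mid h)$ has entries in $R[[s]]$, so $(s^{ne}p_C(h))$ is an $R$-point of $\Spec A$. The series $s^Np_C(h)$ lie in $R[[s]]$ by our choice of $N$, and repeated use of Lemma~\ref{L:shift} shows that they too form an $R$-point. By \eqref{e:B} and \eqref{e:weights} this point lies in $Z$.

Conversely let $(p_C)\in Z(R)$. Then $p_{C_0}\in s^NR[[s]]^\times$ is a unit of $R((s))$. The $p_C$ satisfy the Pl\"ucker relations, because the minors of the generic matrix do. By the usual description of the big cell of the Grassmannian there is a unique $h\in\Mat_n(R((s)))$ with $p_C(h)=p_C/p_{C_0}$ for all $C$. The vanishing of the coefficients indexed by $\Omega$ and $\Xi$ gives \eqref{e:B}. Starting from the point $(s^Np_C(h))$ we evidently recover $h$.
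\end{proof}

\subsection{Block diagonal matrices}
We also need a version for constant matrices, in which several blocks are allowed. Fix a partition of the set $\{1,\dots,n\}$ into blocks $b$, and let $M=\prod_b\Mat_b$ be the space of block diagonal matrices.

\begin{Proposition}
\label{P:blocks}
Let $u,v\in\Z^n$ and $r\in\Z_{\ge0}$. The minors $\Delta_{I,J}$ with $u(I)+v(J)>r$ generate a radical ideal $\af$ of $k[M]$.
\end{Proposition}
\begin{proof}
Call $u(I)+v(J)$ the weight of $\Delta_{I,J}$. Suppose first that there is one block, and number the columns of $(1\mid h)$ so that $w$ is weakly decreasing. Then $\Omega=\{(C,0)\mid w(C)+\kappa>0\}$ is a lower set. Apply Theorem~\ref{T:radical} with $\Xi=\emptyset$ and pass to bidegrees $(e,0)$. We recover the classical fact that these Pl\"ucker coordinates generate a radical ideal in the homogeneous coordinate ring of the Grassmannian. By \eqref{e:weights} its restriction to the big cell is $\af$.

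In general, for $e\ge0$ let $\af_b(e)\subseteq k[\Mat_b]$ be generated by the minors of weight at least $e$. These ideals are radical and decrease from $\af_b(0)=k[\Mat_b]$ to zero. A minor which does not vanish on $M$ is, up to sign, a product of one minor from each block, and the weights add. Replacing the factors of negative weight by empty minors, we find
\[
\af=\sum_{\sum e_b>r}\ \prod_b\af_b(e_b),\qquad\text{and we claim that}\qquad\af=\bigcap_{\sum e_b\le r}\ \sum_b\af_b(e_b+1)k[M],
\]
where $(e_b)$ runs over tuples of non-negative integers. To see this, choose for each $b$ a basis of $k[\Mat_b]$ adapted to the chain $\af_b(\cdot)$, and define the level of a basis vector to be the largest $e$ such that it lies in $\af_b(e)$. Both expressions are spanned by the tensor products of basis vectors whose levels add up to more than $r$.

The quotient of $k[M]$ by any term of the intersection is a tensor product of reduced algebras over an algebraically closed field, so it is reduced. Hence $\af$ is radical.
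\end{proof}

\section{Fixed point schemes of Schubert varieties}
\label{s:fixed}

\subsection{Lattices and rank conditions}
We refer to \cite{Go01} for the lattice description of affine flag varieties. Let $e_1,\dots,e_n$ be the standard basis of $\Lambda=R[[t]]^n$. A {\it lattice} is an $R[[t]]$-submodule $L\subseteq R((t))^n$ such that, for some $N$, we have $t^N\Lambda\subseteq L\subseteq t^{-N}\Lambda$ and $t^{-N}\Lambda/L$ is projective over $R$. Lattices are the $R$-points of $\Gr$, and locally on $\Spec R$ they have the form $g\Lambda$ with $g\in\GL_n(R((t)))$.

Let $\Theta\subseteq\Z$ be non-empty with $\Theta+n=\Theta$. The partial affine flag variety $\Fl_\Theta$ parameterises decreasing chains of lattices $(L_i)_{i\in\Theta}$ such that $L_{i+n}=tL_i$ and $L_i/L_j$ has rank $j-i$ for $i<j$. We write $\Fl=\Fl_\Z$, and $\pr_i:\Fl_\Theta\to\Gr$ for the map to $L_i$. Put $e_{i+n}=te_i$ and let $\Lambda_a$ be the lattice generated by $\{e_j\mid j>a\}$. The stabiliser of $(\Lambda_a)_{a\in\Z}$ is the Iwahori subgroup $\cI$. We use the following consequence of Frobenius splitting; see \cite{Go01, Fa03} for the affine case and \cite[Proposition~1.2.1, Theorem~2.2.5]{BK05} for the finite case.

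\begin{Lemma}
\label{L:split}
In a partial affine flag variety of $\GL_n$, or in a partial flag variety of a connected reductive group, any intersection of reduced finite unions of Schubert varieties is reduced.
\end{Lemma}

For $\mu\in\Z^n$, $r\in\Z_{\ge0}$ and $d\in\Z$, let $Y(\mu,r,d)\subseteq\Gr$ consist of the lattices which are locally of the form $g\Lambda$ with
\begin{equation}
\label{e:Y}
\ord\Delta_{I,J}(g)\ge\mu(I)-r\ \text{ for all }I,J,\qquad\det g\in t^dR[[t]]^\times.
\end{equation}
The first condition says that every minor of $t^{-\mu}g$ has order at least $-r$. By the Cauchy--Binet formula it is independent of the choice of $g$, and is preserved by the stabiliser of $t^\mu\Lambda$. The second says that $\ord(\det g)^{\pm1}\ge\pm d$. These conditions are closed and they bound the poles of $g$ and $g^{-1}$, so $Y(\mu,r,d)$ is a projective scheme. Putting $t^{-\mu}g$ into Smith normal form we see that
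\begin{equation}
\label{e:Ypoints}
Y(\mu,r,d)(k)=\{L=g\Lambda\mid\ \det g\in t^dk[[t]]^\times,\ \dim L/(L\cap t^\mu\Lambda)\le r\}.
\end{equation}

A {\it rank scheme} in $\Fl_\Theta$ is the intersection of a non-empty family of subschemes $\pr_i^{-1}Y(\mu,r,d)$, where $i\in\Theta$ and $t^\mu\Lambda$ is one of the lattices $\Lambda_a$. Each of these subschemes is noetherian, so finitely many of them suffice. Rank schemes are stable under $\cI$ and $\widehat T$.

\begin{Lemma}
\label{L:rank}
Every Schubert variety in $\Fl$ is the reduced subscheme of a rank scheme.
\end{Lemma}
\begin{proof}
The numbers $\dim L_i/(L_i\cap\Lambda_a)$ are constant on $\cI$-orbits. On the orbit attached to an affine permutation $\sigma$ they equal $\#\{j>i\mid\sigma(j)\le a\}$. Within a connected component of $\Fl$ the Bruhat order is given by comparing all of these numbers \cite[Theorem~8.3.7]{BB05}. Now apply \eqref{e:Ypoints}.
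\end{proof}

We single out one family of rank schemes in $\Gr$. For $\lambda=(\lambda_1\ge\cdots\ge\lambda_n)\in\Z^n$ put $r_\ell=\sum_i\max(\ell-\lambda_i,0)$ and
\[
Y_\lambda:=\bigcap_{\ell\in\Z}Y\big((\ell,\dots,\ell),r_\ell,|\lambda|\big).
\]
We have $\ell j-r_\ell\le\lambda_{n-j+1}+\cdots+\lambda_n$, with equality for $\ell=\lambda_{n-j+1}$. Therefore $Y_\lambda$ is defined by
\begin{equation}
\label{e:Ylambda}
\ord\Delta_{I,J}(g)\ge\lambda_{n-|I|+1}+\cdots+\lambda_n\ \text{ for all }I,J,\qquad\det g\in t^{|\lambda|}R[[t]]^\times.
\end{equation}
Its $k$-points are the lattices whose elementary divisors are dominated by $\lambda$, so its reduced subscheme is $\Gr^{\le\lambda}$.

\subsection{Graded lattices}
\label{ss:graded}
An element $(x,\zeta)\in\widehat T$ acts on $R((t))^n$ by $t^ae_i\mapsto x_i\zeta^at^ae_i$ for $1\le i\le n$. Fix a closed subgroup scheme $S\subseteq\widehat T$, and let $\varepsilon_1,\dots,\varepsilon_n,\delta$ be the restrictions to $S$ of the characters $x_1,\dots,x_n,\zeta$. Since $S$ is diagonalisable, a lattice $L$ is an $R$-point of $\Gr^S$ if and only if $L/t^N\Lambda$ is a graded submodule of $t^{-N}\Lambda/t^N\Lambda$ for large $N$, where $t^ae_i$ has degree $\varepsilon_i+a\delta$. We call such lattices {\it graded}.

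Say that $i$ and $j$ lie in the same {\it block} if $\varepsilon_i-\varepsilon_j\in\Z\delta$. Degrees coming from different blocks are distinct, so a graded lattice is a direct sum $\bigoplus_bL_b$ of lattices $L_b\subseteq\bigoplus_{i\in b}R((t))e_i$. Choose $\nu\in\Z^n$ such that the degree of $f_i:=t^{-\nu_i}e_i$ depends only on the block of $i$.

The characters of $S$ which are trivial on $S\cap T=\ker\delta$ are the multiples of $\delta$. Thus condition (3) of Theorem~\ref{T:main} holds precisely in the following two cases, in each of which we introduce a group $H$.

\smallskip
{\it Case I: $\delta$ has infinite order.} Put $W_b=\bigoplus_{i\in b}Rf_i$. The homogeneous components of $R((t))^n$ are the spaces $t^aW_b$. To give a graded lattice $L$ is the same as to give, for each $b$, the filtration $F_{b,a}=\{y\in W_b\mid t^ay\in L\}$ of $W_b$ by direct summands, increasing from $0$ to $W_b$. We let $H=\prod_b\GL(W_b)$, with $h\in H$ acting on $R((t))^n$ by the matrix $t^{-\nu}ht^\nu$.

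\smallskip
{\it Case II: $\delta$ has finite order $m$ and there is one block.} Put $s=t^m$ and $W=\bigoplus_iR((s))f_i$. The homogeneous components are $W,tW,\dots,t^{m-1}W$. To give a graded lattice $L$ is the same as to give the increasing chain of $R[[s]]$-lattices $F_a=\{y\in W\mid t^ay\in L\}$, which satisfies $F_{a-m}=sF_a$. We let $H$ be the loop group with $H(R)=\GL_n(R((s)))$, acting by the matrices $t^{-\nu}h(t^m)t^\nu$. This is the description used in \cite{RW22} for subgroups of $\Gm$.

\smallskip
In the same way a chain of graded lattices $(L_i)$ amounts to the flags $(L_i\cap W_b)_i$ in Case I, and to the periodic lattice chain $(L_i\cap W)_i$ in Case II. Repetitions are allowed, and the ranks of the successive quotients are locally constant on $\Spec R$. Sorting by these ranks gives the following.

\begin{Lemma}
\label{L:components}
In Cases I and II, $\Fl_\Theta^S$ is a disjoint union of partial flag varieties $H/P$, where $P$ is parabolic in Case I and parahoric in Case II. Each piece of $\Gr^S$ contains a lattice $t^\eta\Lambda$ with $\eta\in\Z^n$. The maps $\Fl^S\to\Fl_\Theta^S\to\Gr^S$ are smooth and surjective, and $\cI\cap H$ is a Borel, respectively Iwahori, subgroup of $H$.
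\end{Lemma}
\begin{proof}
The first two claims follow from the description above, since each type of flag is represented by a coordinate flag. The maps forget some members of a flag, so on each piece they are smooth projections $H/P\to H/P'$. They are surjective because a graded vector space has a complete graded flag. Finally, for a point of $\Fl^S$ the successive quotients have rank at most one. The associated flags are therefore complete, and we apply this to the point $(\Lambda_a)$.
\end{proof}

\subsection{Reducedness of the fixed points}

\begin{Proposition}
\label{P:rankfixed}
In Cases I and II, $Z^S$ is reduced for every rank scheme $Z\subseteq\Fl_\Theta$.
\end{Proposition}
\begin{proof}
We first show that $Y^S$ is reduced for $Y=Y(\mu,r,d)$. Fix a piece $H/P$ of $\Gr^S$ with base point $t^\eta\Lambda$. The orbit map $H\to H/P$ is a $P$-torsor, hence faithfully flat, so it suffices to show that the preimage $\widetilde Y\subseteq H$ of $Y$ is reduced. The orbit map sends $h$ to $g\Lambda$ where $g=t^{-\nu}ht^{\nu+\eta}$, and
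\[
\Delta_{I,J}(g)=t^{(\nu+\eta)(J)-\nu(I)}\Delta_{I,J}(h).
\]
With $u:=\mu+\nu$ and $v:=-\nu-\eta$, and with orders taken in the variable $t$, the conditions \eqref{e:Y} become
\[
\ord\Delta_{I,J}(h)\ge u(I)+v(J)-r\ \text{ for all }I,J,\qquad\det h\in t^{d-|\eta|}R[[t]]^\times.
\]

In Case I the matrix $h$ is constant and block diagonal. If $d\ne|\eta|$ then $\widetilde Y$ is empty. Otherwise it is cut out of the open subset $H\subseteq M$ by the ideal $\af$ of Proposition~\ref{P:blocks}, and so it is reduced.

In Case II the entries of $h$ are Laurent series in $s=t^m$. If $m$ does not divide $d-|\eta|$ then $\widetilde Y$ is empty. Otherwise write $d-|\eta|=md'$. Then $\widetilde Y$ is the open subscheme of $B(u/m,v/m,r/m,d')$ on which the coefficient of $s^{d'}$ in $\det h$ is invertible, and this is reduced by Proposition~\ref{P:Laurent}.

Now suppose that $t^\mu\Lambda=\Lambda_a$ for some $a$. The scheme $(\pr_i^{-1}Y)^S$ is the preimage of $Y^S$ under the smooth map $\Fl_\Theta^S\to\Gr^S$, so it is reduced. It is also projective and stable under $\cI\cap H$. By Lemma~\ref{L:components} it is a reduced finite union of Schubert varieties for $H$. Since $Z^S$ is an intersection of finitely many such unions, Lemma~\ref{L:split} shows that it is reduced.
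\end{proof}

The trivial group falls under Case II. Hence all rank schemes are reduced, and in particular
\begin{equation}
\label{e:FM}
Y_\lambda=\Gr^{\le\lambda}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume (3). By Lemma~\ref{L:rank} and the preceding remark, every Schubert variety in $\Fl$ is a rank scheme, so its fixed point scheme is reduced by Proposition~\ref{P:rankfixed}. If $X\subseteq\Fl_\Theta$ is a Schubert variety then so is its preimage $\widetilde X\subseteq\Fl$. The map $\widetilde X^S\to X^S$ is smooth and surjective by Lemma~\ref{L:components}, so $X^S$ is reduced. This proves (1), and (1) clearly implies (2).

Suppose that (3) fails. Then $\delta$ has finite order $m$ and there are indices $i,j$ lying in different blocks. Let $b$ be the block of $i$ and take $\lambda=(m,0,\dots,0,-m)$. Over $R=k[\epsilon]/(\epsilon^2)$ consider the diagonal matrix $g$ with entries $1+\epsilon t^{-m}$ in position $i$, $1-\epsilon t^{-m}$ in position $j$, and $1$ elsewhere. It has determinant $1$ and all of its minors have order at least $-m$. By \eqref{e:Ylambda} and \eqref{e:FM} the lattice $g\Lambda$ is an $R$-point of $\Gr^{\le\lambda}$. It is graded, because $m\delta=0$.

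The rule $L\mapsto\det L_b$ defines a morphism from $(\Gr^{\le\lambda})^S$ to the affine Grassmannian of $\GL_1$. The $k$-points of the latter form the discrete set $\{t^ak[[t]]\mid a\in\Z\}$. If $(\Gr^{\le\lambda})^S$ were reduced then this morphism would be locally constant, and would send $g\Lambda$ to $R[[t]]$. However it sends $g\Lambda$ to $(1+\epsilon t^{-m})R[[t]]\ne R[[t]]$. Thus (2) fails.
\end{proof}

\section{Graded nilpotent orbits}
\label{s:orbits}

\subsection{Type {\sf A}}
We pass from lattices to matrices by means of Lusztig's embedding of the nilpotent cone in the affine Grassmannian \cite{Lu81}.

\begin{proof}[Proof of Theorem~\ref{T:orbits}]
Let $N_\lambda\subseteq\gl_n$ be the subscheme on which every $j\times j$ minor of $t-x$ is divisible by $t^{\lambda_{n-j+1}+\cdots+\lambda_n}$, for $1\le j\le n$. The condition for $j=n$ says that $\det(t-x)=t^n$, so by \eqref{e:Ylambda} we have a morphism
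\[
N_\lambda\longrightarrow Y_\lambda,\qquad x\longmapsto(t-x)\Lambda.
\]
For $L\in Y_\lambda(R)$ we have $L\subseteq\Lambda$, and $\Lambda/L$ is projective of rank $n$. Let $U\subseteq Y_\lambda$ be the open subscheme where the natural map $R^n\to\Lambda/L$ is an isomorphism. For any nilpotent matrix $x$ the map $R^n\to\Lambda/(t-x)\Lambda$ is an isomorphism, under which $t$ acts as $x$. Conversely, if $L\in U(R)$ then $t$ acts on $R^n\cong\Lambda/L$ by a nilpotent matrix $x$, and the inclusion $(t-x)\Lambda\subseteq L$ must be an equality. Hence $N_\lambda\cong U$, which is reduced by \eqref{e:FM}. The elementary divisors of $t-x$ give the Jordan type of $x$, and the closure order on nilpotent orbits is the dominance order, so $N_\lambda=\overline\cO_\lambda$.

Choose the basis $e_1,\dots,e_n$ to be homogeneous, and choose $\nu\in\Z^n$ with $e_i\in V_{\nu_i}$. Let $S=\bmu_m$, interpreted as $\Gm$ when $m=0$, embedded in $\widehat T$ by $\zeta\mapsto(\zeta^\nu,\zeta)$. Then $S\cap T$ is trivial. The group $S$ preserves $U$, and it acts on $N_\lambda$ by
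\begin{equation}
\label{e:action}
\zeta\cdot x=\zeta^{-1}\,\zeta^\nu x\,\zeta^{-\nu}.
\end{equation}
The fixed point scheme of this action on $\gl_n$ is $\g_1$. Thus $\overline\cO_\lambda\cap\g_1=N_\lambda\cap\g_1$ is isomorphic to an open subscheme of $(\Gr^{\le\lambda})^S$, which is reduced by Theorem~\ref{T:main}.
\end{proof}

\begin{Corollary}
\label{C:slices}
Let $\Sigma\subseteq\gl_n$ be a locally closed subvariety, stable under \eqref{e:action}, such that the conjugation map $\GL_n\times\Sigma\to\gl_n$ is smooth. Then $\Sigma\cap\overline\cO_\lambda\cap\g_1$ is reduced.
\end{Corollary}
\begin{proof}
By base change $\GL_n\times(\Sigma\cap\overline\cO_\lambda)\to\overline\cO_\lambda$ is smooth. It is $S$-equivariant when $S$ acts on $\GL_n$ through conjugation by $\zeta^\nu$. As $S$ is diagonalisable, the infinitesimal lifting criterion shows that the induced map on fixed points
\[
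\prod_a\GL(V_a)\times(\Sigma\cap\overline\cO_\lambda\cap\g_1)\longrightarrow\overline\cO_\lambda\cap\g_1
\]
is smooth. The target is reduced, hence so is the source.
\end{proof}

In characteristic zero the corollary applies to the Slodowy slice $e+\gl_n^f$ attached to any $\mathfrak{sl}_2$-triple $(e,h,f)$ whose members have degrees $1,0,-1$.

\subsection{The other simple Lie algebras}

\begin{proof}[Proof of Theorem~\ref{T:types}]
An inner automorphism of $\mathfrak{sl}_n(\mathbb C)$ of order $m$ is conjugation by a matrix whose $m$th power is scalar, and after rescaling we may assume that this power is the identity. The grading therefore comes from a grading of $\mathbb C^n$, and Theorem~\ref{T:orbits} applies.

Now let $\g$ be of any other type. Let $\alpha_1,\dots,\alpha_l$ be the simple roots and $\alpha_0$ the lowest root, and write $\sum_{i=0}^la_i\alpha_i=0$ with $a_0=1$. Since $\g$ is not of type {\sf A}, some $a_i$ exceeds $1$. Grade $\g$ by the height of roots modulo the Coxeter number. This grading is inner and $\g_1=\bigoplus_{i=0}^l\g_{\alpha_i}$. Let $y_0,\dots,y_l$ be the corresponding coordinates on $\g_1$. The monomials which are invariant under the maximal torus are the powers of $y=\prod_iy_i^{a_i}$.

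The nilpotent cone $\mathcal N$ is the closure of the regular nilpotent orbit, and its ideal is generated by the homogeneous invariants of positive degree \cite{Ko63}. Each of these restricts on $\g_1$ to a scalar multiple of a positive power of $y$. The restrictions do not all vanish, since $\g_1$ contains regular semisimple elements \cite{Ko59}. Hence the ideal of $\mathcal N\cap\g_1$ is generated by a positive power of $y$, and it is not radical.
\end{proof}

\begin{Remark}
Even in type {\sf A} the grading must be assumed inner. For the symmetric pair $(\mathfrak{sl}_{2l},\mathfrak{sp}_{2l})$ with $l\ge2$, every element of $\g_1$ has even rank, so $\g_1$ meets the closure of the minimal orbit only at the origin. The tangent space to that closure at the origin is all of $\mathfrak{sl}_{2l}$, and so the intersection is a point with tangent space $\g_1\ne0$.
\end{Remark}

\end{document}
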